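\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,float,cite}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{challenge}{Challenge}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde{O}}

\begin{document}

\title{Second-Order Stochastic Successive Convex Approximation with Optimal Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
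\maketitle

\begin{abstract}
This paper develops a second-order version of constrained stochastic successive convex approximation (CSSCA) and uses it to determine the sample complexity of finding second-order stationary points. The objective and the equality and inequality constraints are non-convex expectations, observed through noisy values, gradients and Hessian-vector products of bounded variance. Under a uniform linear independence condition, the algorithm finds a point with KKT residual at most $\eps$ and tangential curvature at least $-\gamma$ using $\Ot(\eps^{-3}+\gamma^{-5})$ samples. The best earlier bound known to us for expectation constraints is $\Ot(\eps^{-5}\gamma^{-2}+\eps^{-4}\gamma^{-5})$. The result also improves the unconstrained case, where it removes the term $\eps^{-2}\gamma^{-2}$ that separates the upper and lower bounds of Arjevani et al. (2020). The algorithm updates its convex surrogate functions recursively along a binary tree. As a result, steps with random signs are charged for their squared length and not for their length. A lower bound for all randomized algorithms shows that the sample complexity is optimal up to logarithmic factors.
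\end{abstract}

\section{Introduction}

\subsection{Background}

In many problems of signal processing and learning, both the objective and the constraints are averages over an unknown distribution. Examples include ergodic rates, average interference levels and covariance normalizations. Most algorithms for such problems look for a point that satisfies the Karush--Kuhn--Tucker (KKT) conditions. When the problem is non-convex, this can be a weak guarantee, since saddle points and even global maximizers may satisfy them.

The usual remedy is to require, in addition, that the Lagrangian have no significant negative curvature along the constraints. We ask how many samples are needed to reach first-order accuracy $\eps$ together with curvature at least $-\gamma$. The known upper and lower bounds are far apart for expectation constraints, and they do not match even without constraints. In this paper, we close both gaps up to logarithmic factors, which are hidden in the notation $\Ot(\cdot)$.

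\subsection{Related works}

Three lines of work are relevant.

\textbf{First-order methods with expectation constraints:} The CSSCA algorithm of Liu, Lau and Kananian \cite{LLK} extends stochastic successive convex approximation \cite{YSPP} to stochastic constraints. It keeps recursively updated convex surrogates of the objective and the constraints, solves the resulting convex problem, and moves a short distance toward the solution, so that the surrogates can keep up with the iterate. Its guarantee is asymptotic and of first order. Finite-sample bounds for KKT points have since been obtained by other methods; see \cite{BDL,LX,CSWX} and the references therein. These bounds do not concern curvature.

\textbf{Second-order points without constraints:} Following \cite{GHJY}, many stochastic methods for escaping saddle points have been proposed. One approach alternates gradient steps with randomly signed steps along directions of negative curvature \cite{AZ}. With recursive variance reduction, it gives
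\begin{equation}
\Ot\left(\eps^{-3}+\eps^{-2}\gamma^{-2}+\gamma^{-5}\right)\label{eq:old}
\end{equation}
samples, either from gradients at several points with a common seed \cite{FLLZ} or from Hessian-vector products \cite{ACDFSS}. A perturbation method gives $\Ot(\eps^{-3}+\gamma^{-6})$ \cite{CZG}. Arjevani et al. \cite{ACDFSS} proved the lower bound $\Omega(\eps^{-3}+\gamma^{-5})$ for zero-respecting algorithms. This left the complexity open in the range $\eps^{2/3}\ll\gamma\ll\eps^{1/2}$, where the middle term of (\ref{eq:old}) dominates.

\textbf{Second-order points with constraints:} For deterministic equality constraints, second-order guarantees are known with exact derivatives \cite{GEB} and with a stochastic objective \cite{FNMK}. The work closest to ours is that of Bollapragada and Kumar \cite{BK}, who treat expectation constraints by a stochastic augmented Lagrangian method. The better of the two complexities that they report, under assumptions that differ in detail from ours, is
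\begin{equation}
\Ot\left(\eps^{-5}\gamma^{-2}+\eps^{-4}\gamma^{-5}\right).\label{eq:BK}
\end{equation}

\subsection{Contributions}

We take from \cite{LLK} the idea of tracking a convex surrogate problem along a slowly moving iterate, and apply it to the complexity of second-order stationarity. The contributions are as follows.
\begin{itemize}
\item \textbf{An optimal algorithm for expectation constraints:} We give a second-order CSSCA (SO-CSSCA) algorithm that handles equality and inequality constraints with $\Ot(\eps^{-3}+\gamma^{-5})$ samples. At the customary choice $\gamma=\sqrt{\eps}$, this is $\Ot(\eps^{-3})$, compared with $\Ot(\eps^{-6.5})$ in (\ref{eq:BK}).
\item \textbf{Removal of the mixed term:} We show that the cost of maintaining the surrogates is governed by the length of the drift part of the path and by the quadratic variation of its martingale part. This removes $\eps^{-2}\gamma^{-2}$ from (\ref{eq:old}) and closes the gap in \cite{ACDFSS}. The Hessian noise need only have bounded variance.
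\item \textbf{Optimality among all algorithms:} The lower-bound exponents are due to \cite{ACDFSS}. Since our algorithm is not zero-respecting, we include a short proof that they hold for every randomized algorithm.
\end{itemize}

Section \ref{sec:prob} states the problem. Sections \ref{sec:alg} and \ref{sec:conv} present the algorithm and its analysis, and Section \ref{sec:low} gives the lower bound. Section \ref{sec:app} treats two special cases, and Section \ref{sec:con} concludes. The proofs are in the Appendix.

\section{Problem Formulations\label{sec:prob}}

We study the problem
\begin{align}
\min_{x\in\R^{n}}\ & f_{0}(x)\label{eq:P}\\
\text{s.t. } & f_{i}(x)=0,\ i\in\mathcal{E},\qquad f_{i}(x)\leq0,\ i\in\mathcal{I},\nonumber
\end{align}
where $\mathcal{E}$ and $\mathcal{I}$ partition $\{1,\dots,m\}$ and the $f_{i}$ are twice continuously differentiable. The case $m=0$ is allowed. Let $c=(f_{1},\dots,f_{m})$, let $J$ be its Jacobian, and let $L(x,\lambda)=f_{0}(x)+\lambda^{T}c(x)$. Derivatives of $L$ are taken in $x$. Define
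\begin{align*}
\cK&=\{y\in\R^{m}:y_{\mathcal{E}}=0,\ y_{\mathcal{I}}\leq0\},\\
V(x)&=\mathrm{dist}(c(x),\cK),\\
\cA(x,\theta)&=\mathcal{E}\cup\{i\in\mathcal{I}:f_{i}(x)\geq-\theta\}.
\end{align*}
Thus $V$ is the constraint violation and $\cA(x,\theta)$ is the set of nearly active constraints. We write $J_{\cA}$ for the rows of $J$ indexed by $\cA$. The first-order data at $x$ are collected in
\[
Z(x)=\left(c(x),\nabla f_{0}(x),J(x)\right),
\]
which is regarded as one Euclidean vector. All other matrix norms are operator norms.

\begin{assumption}[Problem structure]\label{as:1}
Let $M\geq1$ and $\Delta\geq1$. Put $\tau=1/(40M^{3})$, $\mathcal{T}=\{x:V(x)\leq1/M\}$ and $\mathcal{N}=\{x:\mathrm{dist}(x,\mathcal{T})<1\}$.
\begin{enumerate}
\item For all $x,y\in\mathcal{N}$, we have $\|Z(x)-Z(y)\|\leq M\|x-y\|$ and
\[
\textstyle\sum_{i=0}^{m}\|\nabla^{2}f_{i}(x)-\nabla^{2}f_{i}(y)\|^{2}\leq M^{2}\|x-y\|^{2}.
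\]
\item If $m\geq1$, then for all $x\in\mathcal{T}$ we have $\|\nabla f_{0}(x)\|\leq M$ and
\[
\|J_{\cA(x,1/M)}(x)^{T}\mu\|\geq\|\mu\|/M\quad\text{for all }\mu.
\]
\item The initial point $x^{0}$ lies in $\cX=\{x:V(x)\leq\tau\}$, and $f_{0}(x^{0})-\inf_{\mathcal{T}}f_{0}\leq\Delta$.
\end{enumerate}
\end{assumption}

The second item is a uniform linear independence constraint qualification, imposed only near the feasible set. The first item implies that, for $x\in\mathcal{N}$,
\begin{equation}
\|J(x)\|\leq M,\qquad\textstyle\sum_{i=0}^{m}\|\nabla^{2}f_{i}(x)v\|^{2}\leq M^{2}\|v\|^{2}.\label{eq:basic}
\end{equation}

\begin{assumption}[Samples]\label{as:2}
A query $(x,v)$ draws a fresh independent random state $\xi$. It returns $\tilde{Z}(x,\xi)=(\tilde{c},\tilde{g},\tilde{J})$ and the products $\tilde{H}_{i}(x,\xi)v$ for $i=0,\dots,m$, where the matrices $\tilde{H}_{i}$ are symmetric. For $x\in\mathcal{N}$, we have $\E\tilde{Z}=Z(x)$, $\E\tilde{H}_{i}=\nabla^{2}f_{i}(x)$, $\E\|\tilde{Z}-Z(x)\|^{2}\leq M^{2}$ and
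\[
\textstyle\sum_{i=0}^{m}\E\|(\tilde{H}_{i}-\nabla^{2}f_{i}(x))v\|^{2}\leq M^{2}\|v\|^{2}.
\]
\end{assumption}

When $f_{i}(x)=\E[g_{i}(x,\xi)]$, the natural estimates are the values and derivatives of $g_{i}(\cdot,\xi)$. Each query counts as one sample, and no random state is used twice.

\begin{definition}\label{def:1}
A point $x$ is an $(\eps,\gamma)$-point if there is $\lambda\in\R^{m}$ with $\lambda_{\mathcal{I}}\geq0$ such that
\begin{enumerate}
\item $\|\nabla L(x,\lambda)\|\leq\eps$, $V(x)\leq\eps$, and $\lambda_{i}=0$ for all $i\notin\cA(x,\eps)$;
\item $v^{T}\nabla^{2}L(x,\lambda)v\geq-\gamma\|v\|^{2}$ whenever $J_{\cA(x,\gamma)}(x)v=0$.
\end{enumerate}
\end{definition}

For $m=0$, this says $\|\nabla f_{0}(x)\|\leq\eps$ and $\nabla^{2}f_{0}(x)\succeq-\gamma I$. In general it is an approximate form of the weak second-order necessary condition; cf. \cite{AHRS}. Testing curvature over the whole critical cone is NP-hard \cite{MK}, so we use the tangent subspace.

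Decreasing $\eps$ or $\gamma$ only strengthens Definition \ref{def:1}. We therefore assume $0<\eps\leq\gamma\leq1/M$. Other tolerances reduce to this case, with a change of at most a constant factor in $\eps^{-3}+\gamma^{-5}$. The next two examples show why the second condition matters.

\begin{example}[Ergodic Beamforming]
Consider maximizing
\[
\sum_{k}\E\log\Big(1+\frac{|h_{k}^{H}w_{k}|^{2}}{1+\sum_{j\neq k}|h_{k}^{H}w_{j}|^{2}}\Big)
\]
subject to $\sum_{k}\|w_{k}\|^{2}\leq P$, where the channels $h_{k}$ are random and bounded. All sample gradients vanish at $w=0$, so this is a KKT point, although its rate is zero. The Hessian of the negated objective at $w=0$ has the eigenvalue $-2\lambda_{\max}(\E h_{k}h_{k}^{H})$. Hence Definition \ref{def:1} excludes this point for small $\gamma$.
\end{example}

\begin{example}[Generalized Eigenvectors from Samples]\label{ex:2}
Consider minimizing $x^{T}\mathbf{A}x$ subject to $x^{T}\mathbf{B}x=1$. The symmetric matrices $\mathbf{A}$ and $\mathbf{B}\succ0$ are observed through unbiased samples of finite variance, as in canonical correlation analysis. Every normalized generalized eigenvector is a KKT point, including the global maximizer.
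\end{example}

\section{Second-Order Constrained Stochastic Successive Convex Approximation\label{sec:alg}}

\subsection{Challenges of Solving Problem (\ref{eq:P})}

A step of length $\Theta(\gamma)$ along negative curvature gains $\Theta(\gamma^{3})$. There may thus be $\Theta(\gamma^{-3})$ such steps, with total length $\Theta(\gamma^{-2})$. The estimators of \cite{FLLZ,ACDFSS} spend about $\eps^{-2}$ samples per unit of path length to keep the gradient accurate to $\eps$. This is the source of the middle term in (\ref{eq:old}). With constraints, the values and the Jacobian of $c$ must be tracked as well.

\begin{center}
\fbox{\begin{minipage}{0.94\columnwidth}
\begin{challenge}[Algorithm Design]
Keep the surrogate problem accurate to $O(\eps)$ at every iterate, without paying for the full length of the curvature steps.
\end{challenge}
\end{minipage}}
\end{center}

\subsection{Summary of Algorithm}

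The algorithm has three scales,
\begin{equation}
\alpha=b\gamma,\qquad h=b\eps,\qquad\beta=b^{2}\eps,\label{eq:par}
\end{equation}
where $b\in(0,1)$ is a small constant that depends only on $M$. Given a failure probability $\delta\in(0,1)$, let $T=2^{D}$ be the smallest power of two with
\begin{equation}
T\geq8\left(\frac{3\Delta}{b^{3}\eps^{2}}+\frac{96\Delta}{b^{2}\gamma^{3}}\right),\label{eq:T}
\end{equation}
and put
\[
R=\Big\lceil\log_{2}\frac{2}{\delta}\Big\rceil,\quad p=\frac{\delta}{8TR},\quad\Lambda=1+\log\frac{n\Delta}{\eps\delta}.
\]
From now on, $C$ denotes a constant that depends only on $M$ and may change from line to line.

At iteration $t$, the algorithm holds an estimate $z^{t}=(c^{t},g^{t},J^{t})$ of $Z(x^{t})$. This defines a strongly convex surrogate of the objective and affine surrogates of the constraints. In terms of the displacement $d=x-x^{t}$, the surrogate problem for data $z=(\hat{c},\hat{g},\hat{J})$ is
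\begin{equation}
\min_{d}\ \hat{g}^{T}d+\frac{\|d\|^{2}}{2\tau}\quad\text{s.t.}\quad\hat{c}+\hat{J}d\in\cK.\label{eq:QP}
\end{equation}
Let $d^{t}$ and $\lambda^{t}$ be its solution and multiplier for $z=z^{t}$.

If $\|d^{t}\|>h$, the algorithm makes an \emph{objective update}
\begin{equation}
x^{t+1}=x^{t}+\beta d^{t}/\|d^{t}\|.\label{eq:obj}
\end{equation}
Otherwise it forms
\begin{equation}
\cA^{t}=\mathcal{E}\cup\{i\in\mathcal{I}:c_{i}^{t}\geq-\gamma/2\},\quad\mathcal{V}^{t}=\ker J_{\cA^{t}}^{t},\label{eq:work}
\end{equation}
and searches $\mathcal{V}^{t}$ for negative curvature of $\nabla^{2}L(x^{t},\lambda^{t})$. If it finds a unit direction $v^{t}$, it makes a \emph{curvature update}
\begin{equation}
x^{t+1}=x^{t}+\varsigma^{t}\alpha v^{t},\label{eq:curv}
\end{equation}
where $\varsigma^{t}$ is a fresh uniform random sign. If it finds none, it stops.

Algorithm \ref{alg:1} describes one run. A run is also abandoned if it would use more than
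\[
Q=C_{Q}\Delta(\eps^{-3}+\gamma^{-5})\Lambda^{4}
\]
samples, where $C_{Q}$ depends only on $M$. SO-CSSCA makes up to $R$ independent runs from $x^{0}$ and outputs the first point returned.

\begin{algorithm}
\caption{\label{alg:1}One run of SO-CSSCA}
\textbf{Initialize:} $x^{0}\in\cX$; $t=0$.

\textbf{Step 1:} Compute $z^{t}$ as in Section \ref{sub:sur}.

\textbf{Step 2:} Solve (\ref{eq:QP}) with $z=z^{t}$ for $(d^{t},\lambda^{t})$. Abandon the run if (\ref{eq:QP}) is infeasible.

\textbf{Step 3:}

\textbf{If} $\|d^{t}\|>h$, apply the objective update (\ref{eq:obj}).

\textbf{Else} run the search of Section \ref{sub:curv} on $\mathcal{V}^{t}$.

\quad If it gives $v^{t}$, apply the curvature update (\ref{eq:curv}).

\quad If it reports ``none'', \textbf{return} $(x^{t},\lambda^{t})$.

\textbf{Step 4:} Increase $t$ by one. Abandon the run if $t=T$, and otherwise go to Step 1.
\end{algorithm}

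\subsection{Surrogate Function Construction\label{sub:sur}}

\subsubsection{Robust Averaging}

We use the following standard estimator \cite{NY,HS} for the mean of a random vector with variance at most $\sigma^{2}$. Form $\lceil8\log(1/p)\rceil$ independent averages, each of $1+\lfloor36\sigma^{2}/\zeta^{2}\rfloor$ samples. Return an average that is within $2\zeta/3$ of more than half of the averages, or an arbitrary average if there is none.

By Chebyshev's inequality, each average is within $\zeta/3$ of the mean with probability at least $3/4$. By Hoeffding's inequality, this holds for more than half of them with probability at least $1-p$. In that case the output is within $\zeta$ of the mean. We say that the estimator \emph{errs} if its error exceeds $\zeta$.

\subsubsection{Recursive Surrogate on a Binary Tree}

For $t\geq1$, let $\pi(t)$ be $t$ minus the largest power of two that divides $t$, and let $e^{t}=x^{t}-x^{\pi(t)}$. Put $\zeta=\beta/(D+1)$.

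If $t=0$ or $\|e^{t}\|\geq1$, let $z^{t}$ be the robust average of samples $\tilde{Z}(x^{t},\xi)$, with $\sigma=M$. Otherwise let
\begin{equation}
z^{t}=z^{\pi(t)}+\text{robust average of samples of }Y^{t},\label{eq:rec}
\end{equation}
with $\sigma^{2}=3M^{2}\|e^{t}\|^{2}$. To draw one sample of $Y^{t}$, choose $y$ uniformly on the segment from $x^{\pi(t)}$ to $x^{t}$, query $(y,e^{t})$, and set
\[
Y^{t}=\left(\tilde{J}e^{t},\ \tilde{H}_{0}e^{t},\ [\tilde{H}_{1}e^{t},\dots,\tilde{H}_{m}e^{t}]^{T}\right).
\]

\begin{prop}[Accuracy and cost of the surrogates]\label{prop:1}
\leavevmode
\begin{enumerate}
\item Let $t<T$ and $x^{0},\dots,x^{t}\in\cX$. Given the past, the robust average at time $t$ errs with probability at most $p$. If none has erred up to time $t$, then $\|z^{t}-Z(x^{t})\|\leq\beta$.
\item With the convention $\|e^{0}\|=1$, the number of samples used at time $t$ is at most
\[
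C\left(1+D^{2}\beta^{-2}\min\{1,\|e^{t}\|^{2}\}\right)\log(2/p).
\]
\item For any sequence with $x^{t+1}-x^{t}=u^{t}+w^{t}$, where the $w^{t}$ are square-integrable martingale differences,
\begin{equation}
\E\sum_{t=1}^{T-1}\min\{1,\|e^{t}\|^{2}\}\leq2D\sum_{t=0}^{T-1}\E\left[\|u^{t}\|+\|w^{t}\|^{2}\right].\label{eq:qv}
\end{equation}
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app:A}. The ingredients of this construction are known. Recursive differences appear in \cite{NLST,FLLZ}, and their estimation by Hessian-vector products in \cite{ACDFSS}. Nested reference points appear in \cite{ZXG}, and binary trees and displacement-dependent batch sizes in private optimization \cite{ABGGMU,LT}. What we add is the use of (\ref{eq:qv}). The curvature updates have total length $O(\gamma^{-2})$, but their quadratic variation is only $O(\gamma^{-1})$.

\subsection{Curvature Search\label{sub:curv}}

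Let $S$ be a symmetric operator on a subspace $\mathcal{V}\subseteq\R^{n}$. Suppose that we can apply independent copies of a symmetric random operator $\tilde{S}$ with $\E\tilde{S}=S$ and $\E\|\tilde{S}v\|^{2}\leq\sigma^{2}\|v\|^{2}$, where $\sigma\geq1$. Put
\[
N=\left\lceil\left(80\sigma(7+\log n)/\gamma\right)^{2}\right\rceil,\qquad\eta=1/(10\sigma\sqrt{N}).
\]

A \emph{trial} runs Oja's iteration \cite{Oja}. It draws a standard Gaussian $w_{0}$ in $\mathcal{V}$ and computes $w_{k}=(I-\eta\tilde{S}_{k})w_{k-1}$ for $k\leq N$. Let $v_{k}=w_{k}/\|w_{k}\|$, with $v_{k}=v_{k-1}$ if $w_{k}=0$. The trial picks $v$ uniformly from $v_{0},\dots,v_{N-1}$. It then estimates $v^{T}Sv$ by a robust average with accuracy $\gamma/16$ and failure probability $p/(2R')$, where $R'=\lceil3\log(2/p)\rceil$. It accepts $v$ if the estimate is at most $-3\gamma/16$.

The search returns the first accepted vector in $R'$ trials. It reports ``none'' if no vector is accepted or if $\mathcal{V}=\{0\}$. We say that it \emph{errs} if it returns $v$ with $v^{T}Sv>-\gamma/8$, or if it reports ``none'' while $S$ has an eigenvalue below $-\gamma/2$.

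\begin{prop}[Validity of the search]\label{prop:2}
The search errs with probability at most $p$. The number of products that it uses is
\[
O\left(\sigma^{2}\gamma^{-2}\left(\log^{2}(2n)+\log(2/p)\right)\log(2/p)\right).
\]
\end{prop}

Such guarantees are known for bounded samples \cite{AZL}. Appendix \ref{app:B} gives a proof that uses only second moments.

In Algorithm \ref{alg:1}, we take $\mathcal{V}=\mathcal{V}^{t}$, $\sigma=18M^{3}$ and
\[
\tilde{S}=P^{t}\Big(\tilde{H}_{0}+\sum_{i=1}^{m}\lambda_{i}^{t}\tilde{H}_{i}\Big)P^{t},
\]
where $P^{t}$ is the orthogonal projector onto $\mathcal{V}^{t}$. This value of $\sigma$ is valid when $x^{t}\in\cX$ and $\|\lambda^{t}\|\leq12M^{2}$, since then $\E\|\tilde{S}v\|^{2}\leq2M^{2}(1+\|\lambda^{t}\|^{2})\|v\|^{2}\leq290M^{6}\|v\|^{2}$.

\subsection{Key Differences from CSSCA}

The objective update is that of \cite{LLK}, with linearized constraints and a normalized step. There are two substantial changes.

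First, CSSCA builds each surrogate from the preceding one. Here it is built from the surrogate at time $\pi(t)$. Each error then passes through at most $D$ updates, and steps with opposite signs cancel before any samples are spent on them.

Second, CSSCA switches to another update when its surrogate problem is infeasible. We will see that (\ref{eq:QP}) stays feasible with high probability. Our switch occurs when the surrogate problem offers no further progress, and it leads to a curvature update.

\section{Convergence Analysis\label{sec:conv}}

\begin{center}
\fbox{\begin{minipage}{0.94\columnwidth}
\begin{challenge}[Convergence Proof]
The two updates gain only $\Theta(\eps^{2})$ and $\Theta(\gamma^{3})$, while the constraints are known only to accuracy $\Theta(\eps)$. We need one merit function that registers both gains despite this error and despite changes of the active set.
\end{challenge}
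\end{minipage}}
\end{center}

We first show that the surrogate problem is stable. Write $d(z)$ and $\lambda(z)$ for the solution and multiplier of (\ref{eq:QP}).

\begin{lem}[Stability of the surrogate problem]\label{lem:1}
Let $x\in\cX$. For every $z$ with $\|z-Z(x)\|\leq\tau$, Problem (\ref{eq:QP}) has a unique solution and a unique multiplier. They satisfy $\|\lambda(z)\|\leq12M^{2}$ and, if $m\geq1$, $\|d(z)\|\leq8M\tau\leq1$. For any two such $z$ and $z'$,
\[
\|d(z)-d(z')\|+\|\lambda(z)-\lambda(z')\|\leq C\|z-z'\|.
\]
\end{lem}

The proof is in Appendix \ref{app:C}. The merit function is the optimal value of the exact surrogate problem:
\[
\Phi(x)=f_{0}(x)+\nabla f_{0}(x)^{T}d+\frac{\|d\|^{2}}{2\tau},\qquad d=d(Z(x)).
\]
Merit functions of this kind go back to Fletcher \cite{F73} and are related to the forward-backward envelope \cite{PB}. Fletcher's function for equality constraints is used in \cite{GEB,CSWX}. The algorithm never evaluates $\Phi$.

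\begin{lem}[Expansion of the merit function]\label{lem:2}
We have $\Phi(x^{0})-\inf_{\cX}\Phi\leq3\Delta$. Moreover, there is a constant $C_{1}$, depending only on $M$, with the following property. Let $x,x+s\in\cX$ with $M\|s\|\leq\tau$. Put $d=d(Z(x))$, $\lambda=\lambda(Z(x))$, $W=\nabla^{2}L(x,\lambda)$ and $\cB=\cA(x,C_{1}(\|d\|+\|s\|))$. Then
\begin{align}
\Phi(x+s)&-\Phi(x)\leq s^{T}(W-I/\tau)d+\tfrac{1}{2}s^{T}Ws\nonumber\\
&+C_{1}\|s\|\left(\|s\|^{2}+\|s\|\|d\|+\|J_{\cB}(x)s\|\right).\label{eq:exp}
\end{align}
\end{lem}

The proof is in Appendix \ref{app:D}. The first term on the right of (\ref{eq:exp}) drives the objective update. It is odd in $s$, so it averages to zero in a curvature update, which is driven by the second term.

\begin{lem}[One iteration]\label{lem:3}
Let $b$ be small enough in terms of $M$. Suppose that $x^{t}\in\cX$, that $\|z^{t}-Z(x^{t})\|\leq\beta$, and that the search, if called, does not err. Then (\ref{eq:QP}) is feasible and the following hold.
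\begin{enumerate}
\item After an objective update, $x^{t+1}\in\cX$ and
\[
\Phi(x^{t+1})\leq\Phi(x^{t})-b^{3}\eps^{2}.
\]
\item In a curvature update, both points $x^{t}\pm\alpha v^{t}$ lie in $\cX$, and
\[
\frac{\Phi(x^{t}+\alpha v^{t})+\Phi(x^{t}-\alpha v^{t})}{2}\leq\Phi(x^{t})-\frac{b^{2}\gamma^{3}}{32}.
\]
\item If the run returns $(x^{t},\lambda^{t})$, then $x^{t}$ is an $(\eps,\gamma)$-point with multiplier $\lambda^{t}$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:E}. These lemmas give the main result.

\begin{thm}[Sample complexity of SO-CSSCA]\label{thm:1}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let $0<\eps\leq\gamma\leq1/M$ and $\delta\in(0,1)$. For suitable $b$ and $C_{Q}$ depending only on $M$, SO-CSSCA uses at most
\[
C\,\Delta\left(\eps^{-3}+\gamma^{-5}\right)\Lambda^{5}
\]
samples. With probability at least $1-\delta$, it outputs an $(\eps,\gamma)$-point together with its multiplier.
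\end{thm}

The proof is in Appendix \ref{app:F}. The term $\eps^{-3}$ pays for the surrogates, and the term $\gamma^{-5}$ pays for the curvature searches. For fixed $M$, the dimension enters only through $\log n$.

\begin{rem}
The initial point need only be feasible to the fixed accuracy $\tau$. Suppose that Assumptions \ref{as:1}-1 and \ref{as:2} hold on all of $\R^{n}$, and that $\|\nabla V\|\geq1/M$ wherever $V>0$. On $\{V\geq\tau/4\}$, the gradient $\nabla V=J^{T}(c-\Pi_{\cK}c)/V$ is a Lipschitz function of $Z$. Steps of a small fixed length against a fixed-accuracy estimate of $\nabla V$ therefore decrease $V$ by a fixed amount. Thus $\cX$ can be reached from any point at a cost that does not depend on $\eps$ or $\gamma$.
\end{rem}

\section{Optimality of the Sample Complexity\label{sec:low}}

Theorem \ref{thm:1} cannot be improved by more than logarithmic factors, even when there are no constraints.

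\begin{thm}[Lower bound]\label{thm:2}
There is an absolute constant $c_{0}>0$ with the following property. Let $\Delta\geq1$ and $0<\eps\leq\gamma\leq c_{0}$, and consider any randomized algorithm that makes at most $c_{0}\Delta(\eps^{-3}+\gamma^{-5})$ queries. There is an instance of Assumptions \ref{as:1} and \ref{as:2}, with $m=0$, $M=1$ and $n$ polynomial in $\Delta/\eps$, on which it outputs an $(\eps,\gamma)$-point with probability at most $1/5$. This remains true if each query reveals the whole matrix $\tilde{H}_{0}$.
\end{thm}

The proof is in Appendix \ref{app:G}. It uses chain functions of the type in \cite{CDHS,ACDFSS}, together with the random rotations and randomly revealed links of \cite{CDHS,ACDFSW}. Since the dimension is polynomial, the factor $\Lambda$ in Theorem \ref{thm:1} is logarithmic in $\Delta/\eps$ on these instances.

\section{Applications\label{sec:app}}

\subsection{Unconstrained Stochastic Optimization}

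For $m=0$, our assumptions ask only for a finite initial gap, a Lipschitz gradient and Hessian, and unbiased estimates of bounded variance. This is the setting of \cite{ACDFSS}, without the almost sure bound on the Hessian noise that is used there to obtain (\ref{eq:old}). For fixed $M$ and $\Delta$, Theorems \ref{thm:1} and \ref{thm:2} show that the complexity is $\eps^{-3}+\gamma^{-5}$ up to logarithmic factors, for all small $\eps\leq\gamma$. In particular, curvature accuracy $\gamma=\eps^{3/5}$ comes at essentially the same cost as a first-order stationary point. Table \ref{tab:1} compares the bounds.

\begin{table}[h]
\centering
\caption{\label{tab:1}Sample complexity, up to logarithmic factors}
\begin{tabular}{|l|l|l|l|}
\hline
Result & Constraints & $\gamma=\eps^{1/2}$ & $\gamma=\eps^{3/5}$\\
\hline
\cite{FLLZ,ACDFSS} & none & $\eps^{-3}$ & $\eps^{-3.2}$\\
\cite{CZG} & none & $\eps^{-3}$ & $\eps^{-3.6}$\\
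\cite{BK} & expectation & $\eps^{-6.5}$ & $\eps^{-7}$\\
Theorem \ref{thm:1} & none or expectation & $\eps^{-3}$ & $\eps^{-3}$\\
Lower bound & none & $\eps^{-3}$ & $\eps^{-3}$\\
\hline
\end{tabular}
\end{table}

\subsection{Generalized Eigenvectors from Samples}

In Example \ref{ex:2}, the set $\mathcal{N}$ is bounded and $\|\mathbf{B}x\|$ is bounded away from zero on $\mathcal{T}$ when $M\geq2$. Hence the assumptions hold for large $M$, given a nearly feasible initial point. We check that an $(\eps,\gamma)$-point $x$ is nearly globally optimal. The implied constants below depend on $\mathbf{A}$ and $\mathbf{B}$.

Let $\lambda$ be the multiplier and put $\mathbf{W}=\mathbf{A}+\lambda\mathbf{B}$, so that $\|\mathbf{W}x\|\leq\eps/2$. Let $y$ be a global minimizer, with value $f^{*}$. Write $y=rx+v$ with $x^{T}\mathbf{B}v=0$; both $r$ and $\|v\|$ are bounded. Then
\[
f^{*}+\lambda=y^{T}\mathbf{W}y\geq v^{T}\mathbf{W}v-O(\eps)\geq-O(\gamma).
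\]
Therefore $x^{T}\mathbf{A}x=x^{T}\mathbf{W}x-\lambda x^{T}\mathbf{B}x\leq f^{*}+O(\gamma)$. This illustrates what the curvature condition adds. Methods designed for this quadratic problem need fewer samples than our general bound.

\section{Conclusions\label{sec:con}}

We have shown that second-order stationary points of smooth stochastic programs can be found with $\Ot(\eps^{-3}+\gamma^{-5})$ samples, and that this is optimal up to logarithmic factors. Regular expectation constraints do not change the exponents, and the mixed term in earlier unconstrained bounds is unnecessary. The analysis rests on two facts. Surrogates updated along a binary tree are cheap to maintain under martingale motion, and the optimal value of the surrogate problem measures both first-order and second-order progress. We have not determined the sharp logarithmic factors or the sharp dependence on $M$. It also remains open whether the same bound holds under a weaker constraint qualification.

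\appendix

\subsection{Proof of Proposition \ref{prop:1}\label{app:A}}

1. If $\|e^{t}\|<1$, the segment from $x^{\pi(t)}$ to $x^{t}$ lies in $\mathcal{N}$. Given $y$, the mean of $Y^{t}$ is the derivative of $Z$ at $y$ in the direction $e^{t}$. Averaging over $y$ gives
\[
\E Y^{t}=Z(x^{t})-Z(x^{\pi(t)}).
\]
That derivative has norm at most $M\|e^{t}\|$. The noise in $\tilde{J}e^{t}$ and the noise in the Hessian-vector products each have second moment at most $M^{2}\|e^{t}\|^{2}$. Hence $\E\|Y^{t}\|^{2}\leq3M^{2}\|e^{t}\|^{2}$. The robust average thus errs with probability at most $p$, and the same is true for a direct estimate of $Z(x^{t})$.

The map $\pi$ deletes the lowest nonzero binary digit, so it takes any $t<2^{D}$ to $0$ in at most $D$ applications. The error of $z^{t}$ is therefore a sum of at most $D+1$ errors, each of norm at most $\zeta$. This gives the bound $\beta$.

2. This follows from the sample size of the robust average.

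3. For any vectors $u$ and $w$,
\begin{equation}
\min\{1,\|u+w\|^{2}\}\leq2\|u\|+2\|w\|^{2}.\label{eq:min}
\end{equation}
Indeed, this is clear if $\|u\|\geq1$, and otherwise $\|u\|^{2}\leq\|u\|$. Apply (\ref{eq:min}) to the sums of $u^{j}$ and $w^{j}$ over $\pi(t)\leq j<t$. Martingale differences are orthogonal, so
\[
\E\min\{1,\|e^{t}\|^{2}\}\leq2\sum_{j=\pi(t)}^{t-1}\E\left[\|u^{j}\|+\|w^{j}\|^{2}\right].
\]
For each $\ell\in\{0,\dots,D-1\}$, the intervals $[\pi(t),t)$ of length $2^{\ell}$ are disjoint. Each $j$ thus belongs to at most $D$ of the intervals, and summing over $t$ proves (\ref{eq:qv}).

\subsection{Proof of Proposition \ref{prop:2}\label{app:B}}

The cost follows from the choice of $N$ and $R'$. With probability at least $1-p/2$, all the estimates of $v^{T}Sv$ are accurate to $\gamma/16$. In that case every accepted $v$ has $v^{T}Sv\leq-\gamma/8$, and every candidate with $v^{T}Sv\leq-\gamma/4$ is accepted.

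Suppose that the least eigenvalue of $S$ is $-\mu<-\gamma/2$, with unit eigenvector $u$. Since $(2/3)^{R'}\leq p/2$, it suffices to show that one trial has a candidate with $v^{T}Sv\leq-\gamma/4$ with probability at least $1/3$. Note that $\|S\|\leq\sigma$ and $N\eta^{2}\sigma^{2}=1/100$. In particular, $\|I-\eta S\|=\rho$, where $\rho=1+\eta\mu$.

1. We first bound $\|w_{N}\|$ from below. Let
\[
y=(I-\eta\tilde{S}_{1})\cdots(I-\eta\tilde{S}_{N})u.
\]
By symmetry of the factors, $u^{T}w_{N}=y^{T}w_{0}$. By independence, $\E y=\rho^{N}u$. For a fixed vector $v$,
\[
\E\|(I-\eta\tilde{S})v\|^{2}\leq\rho^{2}(1+\eta^{2}\sigma^{2})\|v\|^{2}.
\]
It follows that
\[
\E\|y-\rho^{N}u\|^{2}\leq\rho^{2N}(e^{1/100}-1)\leq0.02\rho^{2N}.
\]
Hence $\|y\|\geq\rho^{N}/2$, except with probability $0.08$.

The Gaussian vector $w_{0}$ is independent of $y$. So $|y^{T}w_{0}|\geq\|y\|/10$, except with probability $0.08$. Also $\|w_{0}\|\leq5\sqrt{n}$, except with probability $0.04$. Outside these events,
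\begin{align}
\log\frac{\|w_{N}\|}{\|w_{0}\|}&\geq N\log\rho-\log(100\sqrt{n})\nonumber\\
&\geq N\eta\mu-\tfrac{1}{200}-\log(100\sqrt{n}).\label{eq:grow}
\end{align}

2. We next bound $\|w_{N}\|$ from above. If $w_{N}\neq0$, the inequality $\log(1+r)\leq r$ gives
\[
\log\frac{\|w_{N}\|}{\|w_{0}\|}\leq-\eta\sum_{k=0}^{N-1}v_{k}^{T}Sv_{k}+X_{1}+X_{2},
\]
where
\begin{align*}
X_{1}&=-\eta\sum_{k=0}^{N-1}v_{k}^{T}(\tilde{S}_{k+1}-S)v_{k},\\
X_{2}&=\frac{\eta^{2}}{2}\sum_{k=0}^{N-1}\|\tilde{S}_{k+1}v_{k}\|^{2}.
\end{align*}
The sum $X_{1}$ is a martingale with $\E X_{1}^{2}\leq0.01$, and $\E X_{2}\leq0.005$. Both are therefore at most $1$, except with probability $0.015$.

3. Combining this with (\ref{eq:grow}), we obtain with probability at least $0.78$ that
\[
\frac{1}{N}\sum_{k=0}^{N-1}\left(v_{k}^{T}Sv_{k}+\mu\right)\leq\frac{7+\log n}{N\eta}\leq\frac{\gamma}{8}.
\]
The summands are nonnegative, so at least half of them are at most $\gamma/4$. For these, $v_{k}^{T}Sv_{k}\leq-\gamma/4$. The candidate is one of them with probability at least $0.39>1/3$.

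\subsection{Proof of Lemma \ref{lem:1}\label{app:C}}

If $m=0$, then $d(z)=-\tau\hat{g}$ and the claims are immediate. Let $m\geq1$ and $\cA=\cA(x,1/M)$. By Assumption \ref{as:1} and $\|z-Z(x)\|\leq\tau$, we have $\|\hat{g}\|\leq2M$, $\|\hat{J}\|\leq2M$, $\mathrm{dist}(\hat{c},\cK)\leq2\tau$ and
\begin{equation}
\|\hat{J}_{\cA}^{T}\mu\|\geq\|\mu\|/(2M)\quad\text{for all }\mu.\label{eq:licq}
\end{equation}

1. Consider (\ref{eq:QP}) with only the constraints in $\cA$. By (\ref{eq:licq}), the system $\hat{J}_{\cA}d_{0}=(\Pi_{\cK}\hat{c}-\hat{c})_{\cA}$ has a solution with $\|d_{0}\|\leq4M\tau$. This point is feasible for the reduced problem. The solution $d$ of the reduced problem is the feasible point nearest to $-\tau\hat{g}$. Hence $\|d+\tau\hat{g}\|\leq6M\tau$ and $\|d\|\leq8M\tau$.

For $i\notin\cA$,
\[
\hat{c}_{i}+\hat{J}_{i}d\leq-1/M+\tau+16M^{2}\tau<0.
\]
So $d$ is the unique solution of the full problem, and every multiplier is supported on $\cA$. The constraints are affine, so a multiplier exists. It satisfies
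\begin{equation}
\hat{g}+\hat{J}^{T}\lambda+d/\tau=0,\quad\lambda_{\mathcal{I}}\geq0,\quad\lambda^{T}(\hat{c}+\hat{J}d)=0.\label{eq:kkt}
\end{equation}
By (\ref{eq:licq}), $\lambda$ is unique and $\|\lambda\|\leq2M\cdot6M=12M^{2}$.

2. Let $(d',\lambda')$ correspond to $z'=(\hat{c}',\hat{g}',\hat{J}')$. Put $r=\|z-z'\|$ and
\begin{align*}
a_{1}&=\hat{g}'-\hat{g}+(\hat{J}'-\hat{J})^{T}\lambda',\\
a_{2}&=\hat{c}-\hat{c}'+(\hat{J}-\hat{J}')d'.
\end{align*}
Both vectors have norm at most $Cr$. Subtracting the stationarity conditions gives
\begin{equation}
(d-d')/\tau+\hat{J}^{T}(\lambda-\lambda')=a_{1}.\label{eq:diff}
\end{equation}
With (\ref{eq:licq}), this yields
\begin{equation}
\|\lambda-\lambda'\|\leq C(r+\|d-d'\|).\label{eq:lam}
\end{equation}
Feasibility and complementarity imply
\[
(\lambda-\lambda')^{T}\left(\hat{J}(d-d')+a_{2}\right)\geq0.
\]
Take the inner product of (\ref{eq:diff}) with $d-d'$ and use the last two inequalities:
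\begin{align*}
\|d-d'\|^{2}/\tau&\leq\|a_{1}\|\|d-d'\|+\|a_{2}\|\|\lambda-\lambda'\|\\
&\leq Cr\|d-d'\|+Cr^{2}.
\end{align*}
Hence $\|d-d'\|\leq Cr$, and (\ref{eq:lam}) completes the proof.

For later use, note that (\ref{eq:basic}) gives, for $x\in\mathcal{N}$ and $\|\lambda\|\leq12M^{2}$,
\begin{equation}
\|\nabla^{2}L(x,\lambda)\|\leq M\sqrt{1+\|\lambda\|^{2}}\leq13M^{3}\leq1/(2\tau).\label{eq:W}
\end{equation}
Similarly, $\nabla^{2}L$ is $13M^{3}$-Lipschitz in $x$ and $M$-Lipschitz in $\lambda$.

\subsection{Proof of Lemma \ref{lem:2}\label{app:D}}

1. We first bound the gap. If $m\geq1$, then $\Phi\geq f_{0}-\tau M^{2}/2\geq f_{0}-1$ on $\cX$. Lemma \ref{lem:1} also gives
\[
\Phi(x^{0})\leq f_{0}(x^{0})+40M^{2}\tau\leq f_{0}(x^{0})+1.
\]
If $m=0$, then $\Phi(x)=f_{0}(x)-\tau\|\nabla f_{0}(x)\|^{2}/2$. Since $\tau M\leq1$, this lies between $f_{0}(x-\tau\nabla f_{0}(x))$ and $f_{0}(x)$. In both cases the gap is at most $\Delta+2\leq3\Delta$.

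2. Let $y=x+s$, and let $(d',\lambda')$ correspond to $Z(y)$. Since $\|Z(y)-Z(x)\|\leq M\|s\|\leq\tau$, Lemma \ref{lem:1} gives
\begin{equation}
\|d'-d\|+\|\lambda'-\lambda\|\leq C\|s\|.\label{eq:lip}
\end{equation}
Define
\[
\Psi(y,e,\mu)=L(y,\mu)+\nabla L(y,\mu)^{T}e+\|e\|^{2}/(2\tau).
\]
By (\ref{eq:kkt}), we have $\Phi(x)=\Psi(x,d,\lambda)$ and $\Phi(y)=\min_{e}\Psi(y,e,\lambda')$. Writing $u(\cdot)=c(\cdot)+J(\cdot)d$, we get
\[
\Phi(y)\leq\Psi(y,d,\lambda')=\Psi(y,d,\lambda)+(\lambda'-\lambda)^{T}u(y).
\]
Since $u(x)\in\cK$, $\lambda'_{\mathcal{I}}\geq0$ and $\lambda^{T}u(x)=0$, we have $(\lambda'-\lambda)^{T}u(x)\leq0$. Therefore
\begin{align}
\Phi(y)-\Phi(x)\leq{}&\Psi(y,d,\lambda)-\Psi(x,d,\lambda)\nonumber\\
&+(\lambda'-\lambda)^{T}(u(y)-u(x)).\label{eq:two}
\end{align}

3. Expand $L(\cdot,\lambda)$ to second order and its gradient to first order, and use $\nabla L(x,\lambda)=-d/\tau$. This gives
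\begin{align}
\Psi(y,d,\lambda)-\Psi(x,d,\lambda)\leq{}&s^{T}(W-I/\tau)d+\tfrac{1}{2}s^{T}Ws\nonumber\\
&+C\|s\|^{2}(\|s\|+\|d\|).\label{eq:tay}
\end{align}

4. Let $i\in\mathcal{I}$. If $\lambda_{i}>0$, then complementarity gives $f_{i}(x)=-\nabla f_{i}(x)^{T}d\geq-M\|d\|$. If $\lambda'_{i}>0$, then likewise
\[
f_{i}(x)\geq-M\|d'\|-M\|s\|\geq-C(\|d\|+\|s\|).
\]
So $\lambda'-\lambda$ is supported on $\cB$ when $C_{1}$ is large enough. Moreover,
\[
\|u(y)-u(x)-J(x)s\|\leq M\|s\|^{2}/2+M\|s\|\|d\|.
\]
By (\ref{eq:lip}), the last term of (\ref{eq:two}) is at most
\[
C\|s\|\left(\|J_{\cB}(x)s\|+\|s\|^{2}+\|s\|\|d\|\right),
\]
where $C$ does not depend on $C_{1}$. Together with (\ref{eq:tay}), this proves (\ref{eq:exp}) for large enough $C_{1}$.

\subsection{Proof of Lemma \ref{lem:3}\label{app:E}}

In this proof, no constant $C$ depends on $b$. Write $x=x^{t}$, and let $d$, $\lambda$ and $W$ be as in Lemma \ref{lem:2}. Put $\hat{W}=\nabla^{2}L(x,\lambda^{t})$. Take $b$ so small that $M\alpha\leq\tau/2$ and $(2+M)\beta\leq\tau$. By Lemma \ref{lem:1}, Problem (\ref{eq:QP}) is feasible, $\|\lambda^{t}\|\leq12M^{2}$, and
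\begin{equation}
\|d^{t}-d\|+\|\lambda^{t}-\lambda\|+\|\hat{W}-W\|\leq C\beta.\label{eq:err}
\end{equation}
If $m\geq1$, then $c^{t}+J^{t}d^{t}\in\cK$ and $\|d^{t}\|\leq1$. Hence
\begin{equation}
\mathrm{dist}(c(x)+J(x)d^{t},\cK)\leq2\beta.\label{eq:lin}
\end{equation}
If $m=0$, all claims about $V$ are trivial.

1. \emph{Objective update.} Here $s=\theta d^{t}$ with $\theta=\beta/\|d^{t}\|<b$. For $m\geq1$, we have $\beta^{2}=\theta\beta\|d^{t}\|\leq\theta\beta$. By (\ref{eq:lin}) and the convexity of the distance to $\cK$,
\begin{align*}
V(x+s)&\leq(1-\theta)V(x)+2\theta\beta+M\beta^{2}/2\\
&\leq(1-\theta)\tau+\theta(2+M)\beta\leq\tau.
\end{align*}
So Lemma \ref{lem:2} applies. By (\ref{eq:W}) and (\ref{eq:err}),
\[
s^{T}(W-I/\tau)d\leq-\beta\|d^{t}\|/(2\tau)+C\beta^{2}.
\]
The other terms of (\ref{eq:exp}) total at most $C\beta^{2}(1+\|d^{t}\|)$. Since $\beta\leq b\|d^{t}\|$ and $\beta\leq b$, we obtain
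\[
\Phi(x+s)-\Phi(x)\leq-\beta\|d^{t}\|\left(\frac{1}{2\tau}-Cb\right).
\]
For small $b$, this is at most $-\beta h=-b^{3}\eps^{2}$.

2. \emph{Curvature update.} Now $\|d^{t}\|\leq h$. For small $b$, (\ref{eq:err}) and (\ref{eq:lin}) give
\begin{equation}
\|d\|\leq2h,\qquad V(x)\leq Mh+2\beta\leq3Mh.\label{eq:small}
\end{equation}
Thus $V(x\pm\alpha v^{t})\leq3Mh+M\alpha\leq\tau$ for small $b$. If $\beta\leq\gamma/4$, then (\ref{eq:work}) implies
\begin{equation}
\cA(x,\gamma/4)\subseteq\cA^{t}\subseteq\cA(x,\gamma).\label{eq:sets}
\end{equation}
Since $\eps\leq\gamma$, we have $C_{1}(2h+\alpha)\leq3C_{1}b\gamma\leq\gamma/4$ for small $b$. The set $\cB$ of Lemma \ref{lem:2} is then contained in $\cA^{t}$. As $J_{\cA^{t}}^{t}v^{t}=0$, it follows that $\|J_{\cB}(x)v^{t}\|\leq\beta$.

The search has not erred, so (\ref{eq:err}) gives $(v^{t})^{T}Wv^{t}\leq-\gamma/8+C\beta$. Average (\ref{eq:exp}) over $s=\pm\alpha v^{t}$. The term that is linear in $s$ cancels, and the average change of $\Phi$ is at most
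\[
\alpha^{2}\left(-\frac{\gamma}{16}+C\beta+C_{1}(\alpha+2h+\beta)\right)\leq\alpha^{2}\gamma\left(-\frac{1}{16}+Cb\right).
\]
For small $b$, this is at most $-b^{2}\gamma^{3}/32$.

3. \emph{Termination.} Again $\|d^{t}\|\leq h$, so (\ref{eq:small}) and (\ref{eq:sets}) hold. By (\ref{eq:kkt}), we have $\lambda_{\mathcal{I}}^{t}\geq0$ and
\[
\|\nabla L(x,\lambda^{t})\|\leq h/\tau+\beta(1+\|\lambda^{t}\|)\leq Cb\eps.
\]
If $i\in\mathcal{I}$ and $\lambda_{i}^{t}>0$, then $c_{i}^{t}=-J_{i}^{t}d^{t}\geq-2Mh$, so $f_{i}(x)\geq-3Mh$. Together with (\ref{eq:small}), these bounds give the first condition of Definition \ref{def:1} for small $b$.

Let $v$ be a unit vector with $J_{\cA(x,\gamma)}(x)v=0$. By (\ref{eq:sets}), $\|J_{\cA^{t}}^{t}v\|\leq\beta$. Since $\gamma\leq1/M$, we also have $\cA^{t}\subseteq\cA(x,1/M)$. Hence (\ref{eq:licq}) shows that $v'=P^{t}v$ satisfies $\|v-v'\|\leq2M\beta$. The search reported ``none'' without erring, so $v'^{T}\hat{W}v'\geq-\gamma/2$. Therefore
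\[
v^{T}\hat{W}v\geq-\gamma/2-2\|\hat{W}\|\|v-v'\|\geq-\gamma/2-C\beta.
\]
For small $b$, this is at least $-\gamma$, which is the second condition.

\subsection{Proof of Theorem \ref{thm:1}\label{app:F}}

Fix $b$ as in Lemma \ref{lem:3}; constants may now depend on it. Consider one run, at first without the sample budget $Q$. A \emph{call} is either the robust average of Step 1 or the search of Step 3.

Let $\vartheta$ be the first iteration in which a call errs or no update is made. Set $\vartheta=T$ if there is no such iteration. By induction, Proposition \ref{prop:1} and Lemma \ref{lem:3} show that $x^{t}\in\cX$ for all $t\leq\vartheta$.

There are at most $2T$ calls. Given that no earlier call has erred, each errs with probability at most $p$. Hence
\begin{equation}
\Pr(\text{some call errs})\leq2Tp=\delta/(4R).\label{eq:perr}
\end{equation}
If no call errs and $\vartheta<T$, then the run returns an $(\eps,\gamma)$-point at iteration $\vartheta$, by Lemma \ref{lem:3}.

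1. \emph{Number of updates.} Let $N_{1}$ and $N_{2}$ count the objective and curvature updates before iteration $\vartheta$, so that $\vartheta=N_{1}+N_{2}$. The event $\{t<\vartheta\}$, the type of update and the vector $v^{t}$ are all determined before $\varsigma^{t}$ is drawn. We may therefore take expectations in Lemma \ref{lem:3} and sum over $t<T$. With Lemma \ref{lem:2}, this gives
\begin{equation}
b^{3}\eps^{2}\,\E N_{1}+\frac{b^{2}\gamma^{3}}{32}\,\E N_{2}\leq3\Delta.\label{eq:count}
\end{equation}
By (\ref{eq:T}) and Markov's inequality, $\Pr(\vartheta=T)\leq1/8$.

2. \emph{Cost of the surrogates.} Freeze the sequence at $x^{\vartheta}$. For $t<\vartheta$, let $u^{t}$ be the step if it is an objective update, and let $w^{t}$ be the step if it is a curvature update. Set all other $u^{t}$ and $w^{t}$ to zero. By the observation in part 1, the $w^{t}$ are martingale differences. Using (\ref{eq:count}) and $\eps\leq\gamma$,
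\begin{align*}
\sum_{t}\E\left[\|u^{t}\|+\|w^{t}\|^{2}\right]&=\beta\,\E N_{1}+\alpha^{2}\,\E N_{2}\\
&\leq\frac{3\Delta}{b\eps}+\frac{96\Delta}{\gamma}\leq\frac{C\Delta}{\eps}.
\end{align*}
We have $T\leq C\Delta\eps^{-3}$, and both $D$ and $\log(2/p)$ are at most $C\Lambda$. By Proposition \ref{prop:1}, the expected number of samples used in Step 1, up to and including iteration $\vartheta$, is at most
\[
C\Lambda\left(T+\Lambda^{2}\eps^{-2}(1+\Lambda\Delta/\eps)\right)\leq C\Delta\eps^{-3}\Lambda^{4}.
\]

3. \emph{Cost of the searches.} These iterations contain at most $N_{2}+1$ searches. By Proposition \ref{prop:2} and (\ref{eq:count}), their expected cost is at most $C\Delta\gamma^{-5}\Lambda^{3}$.

4. \emph{Repetition.} Choose $C_{Q}$ so that $Q$ is at least eight times the sum of the bounds in parts 2 and 3. The cost up to iteration $\vartheta$ then exceeds $Q$ with probability at most $1/8$. Imposing the budget does not change a run before the budget is exhausted. By (\ref{eq:perr}), each run thus returns a point with probability at least $1-1/4-1/8-1/8=1/2$.

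All $R$ runs are abandoned with probability at most $2^{-R}\leq\delta/2$. Some call in some run errs with probability at most $\delta/4$. Outside these two events, the output is an $(\eps,\gamma)$-point. The total cost is at most $RQ$, and $R\leq C\Lambda$.

\subsection{Proof of Theorem \ref{thm:2}\label{app:G}}

In this proof, $T$ denotes the length of a chain, and all constants are absolute.

1. \emph{Two chains.} Fix smooth functions $\psi,\phi:\R\to[0,\infty)$ that are bounded together with their first three derivatives, with $\psi=0$ on $[-1/2,1/2]$. We use two choices.

Case G: $\psi$ and $\phi$ are nondecreasing, $\psi(1)=1$, and $\phi'\geq1$ on $[-1,1]$.

Case H: $\psi$ is convex on $[-1,1]$, $\psi(r)\geq1$ for $|r|\geq1$, and $\phi''\geq1$ on $[-1,1]$.

Let $u_{1},\dots,u_{T}\in\R^{n}$ be orthonormal. Put $z_{0}=1$, $z_{i}=u_{i}^{T}x$ and
\[
\ell_{i}(x)=-\psi(z_{i-1})\phi(z_{i}),\qquad F=\sum_{i=1}^{T}\ell_{i},
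\]
with $\ell_{T+1}=0$. Each $z_{i}$ occurs in at most two terms. Hence $|F|=O(T)$ and $\|\nabla F\|=O(\sqrt{T})$, and the second and third derivatives of $F$ have operator norm $O(1)$.

Let $\varrho=\kappa\sqrt{T}$ with $\kappa\geq1$. Let $\chi$ be a smooth radial cutoff with values in $[0,1]$, equal to $1$ for $\|x\|\leq\varrho$ and to $0$ for $\|x\|\geq2\varrho$, whose $k$-th derivative is $O(\varrho^{-k})$ for $k\leq3$. Define
\[
G(x)=\chi(x)F(x)+\|x\|^{2}/4.
\]
By the product rule, there is $C_{0}\geq1$, independent of $\kappa$, that bounds each of the following:
\begin{itemize}
\item the norms of the second and third derivatives of $G$;
\item $\|\nabla(\chi F)\|/\sqrt{T}$ and $(G(0)-\inf G)/T$;
\item $\|\nabla(\chi\ell_{i})\|$ and $\|\nabla^{2}(\chi\ell_{i})\|$ for every $i$.
\end{itemize}
Take $\kappa=2(C_{0}+1)$. Then
\begin{equation}
\|\nabla G(x)\|\geq\sqrt{T}\quad\text{if }\|x\|\geq\varrho.\label{eq:far}
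\end{equation}

Now suppose that $\|x\|<\varrho$ and $|z_{T}|\leq1/4$. In the next two displays, the term containing $z_{j+1}$ is absent if $j=T$. In Case G, let $j$ be the first index with $z_{j}<1$. Then
\begin{align}
u_{j}^{T}\nabla G(x)&=-\psi(z_{j-1})\phi'(z_{j})-\psi'(z_{j})\phi(z_{j+1})+z_{j}/2\nonumber\\
&\leq-1/2.\label{eq:G}
\end{align}
Indeed, the first two terms are nonpositive. The first is at most $-1$ if $z_{j}\geq-1$, and the third is at most $-1/2$ otherwise. In Case H, let $j$ be the first index with $|z_{j}|<1$. Then
\begin{align}
u_{j}^{T}\nabla^{2}G(x)u_{j}&=-\psi(z_{j-1})\phi''(z_{j})-\psi''(z_{j})\phi(z_{j+1})+1/2\nonumber\\
&\leq-1/2.\label{eq:H}
\end{align}

2. \emph{The samples.} At a query point $x$, let $j$ be the largest index with $|z_{j}|>1/4$, which is $0$ if $|z_{i}|\leq1/4$ for all $i\geq1$. The terms $\ell_{i}$ with $i\geq j+2$ vanish near $x$. Draw $\xi\sim\mathrm{Bernoulli}(q)$. With $j$ held fixed, return the gradient and Hessian at $x$ of
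\[
\chi\cdot\Big(\sum_{i\leq j}\ell_{i}+\frac{\xi}{q}\ell_{j+1}\Big)+\frac{\|\cdot\|^{2}}{4}.
\]
These estimates are unbiased for $\nabla G(x)$ and $\nabla^{2}G(x)$. Each has mean squared error at most $C_{0}^{2}/q$.

3. \emph{The end of the chain stays hidden.} Choose $(u_{i})$ uniformly at random. Consider an algorithm with $N\leq T/(10q)$ queries $x^{1},\dots,x^{N}$ and output $x^{N+1}$. Condition on its internal randomness and on $\xi_{1},\dots,\xi_{N}$. Let $k_{t}=\min\{T,\xi_{1}+\dots+\xi_{t-1}\}$.

Run the algorithm against modified answers, in which $j$ at query $t$ is chosen only among the indices $i\leq k_{t}$. The $t$-th answer then depends only on $x^{t}$ and $u_{1},\dots,u_{k_{t+1}}$. By induction, $x^{t}$ is a function of $u_{1},\dots,u_{k_{t}}$. Given these vectors, each later $u_{i}$ is uniform on the unit sphere of their orthogonal complement. Its inner product with $x^{t}$ thus has second moment at most $\|x^{t}\|^{2}/(n-T)$.

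Consider the event that $\|x^{t}\|\leq2\varrho$ and $|u_{i}^{T}x^{t}|>1/4$ for some $t\leq N+1$ and some $i>k_{t}$. By Chebyshev's inequality, its probability is at most $64\varrho^{2}T(N+1)/(n-T)$. This is at most $1/10$ for some $n=O(T^{3}/q)$. Outside this event, the modified and the true answers coincide; for $\|x^{t}\|>2\varrho$, both are the derivatives of $\|x\|^{2}/4$.

Removing the conditioning, Markov's inequality gives $\Pr(k_{N+1}=T)\leq Nq/T\leq1/10$. So with probability at least $4/5$, the true output satisfies
\begin{equation}
\|x^{N+1}\|\geq\varrho\quad\text{or}\quad|u_{T}^{T}x^{N+1}|\leq1/4.\label{eq:fail}
\end{equation}
By averaging, the same is true for some fixed choice of $(u_{i})$.

4. \emph{Scaling.} Take $x^{0}=0$, and scale the samples together with the function. In Case G, let
\[
f_{0}=4\eps G,\qquad q=16C_{0}^{2}\eps^{2},\qquad T=\lfloor\Delta/(4C_{0}\eps)\rfloor.
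\]
For small $\eps$, Assumptions \ref{as:1} and \ref{as:2} hold with $M=1$. By (\ref{eq:far}) and (\ref{eq:G}), any output satisfying (\ref{eq:fail}) has $\|\nabla f_{0}\|\geq2\eps$. Here $T/(10q)=\Omega(\Delta\eps^{-3})$.

In Case H, let $\omega=4C_{0}\gamma$ and
\[
f_{0}(x)=4\gamma\omega^{2}G(x/\omega),\quad q=\omega^{2},\quad T=\lfloor\Delta/\omega^{3}\rfloor.
\]
For small $\gamma$, we have $\omega\leq1$. The Hessian of $f_{0}$ has norm at most $\omega$ and Lipschitz constant at most $1$. The gradient and Hessian estimates have mean squared errors at most $\omega^{2}$ and $1$, respectively. The initial gap is at most $\omega^{3}T\leq\Delta$. So the assumptions again hold with $M=1$.

Suppose that the output, divided by $\omega$, satisfies (\ref{eq:fail}). By (\ref{eq:far}) and (\ref{eq:H}), either $\nabla^{2}f_{0}$ has an eigenvalue at most $-2\gamma$, or
\[
\|\nabla f_{0}\|\geq4\gamma\omega\sqrt{T}\geq\sqrt{\gamma/C_{0}}>\gamma\geq\eps.
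\]
In neither case is the output an $(\eps,\gamma)$-point. Here $T/(10q)=\Omega(\Delta\gamma^{-5})$.

Use Case G if $\eps^{-3}\geq\gamma^{-5}$ and Case H otherwise. For small enough $c_{0}$, the number of queries is at most $T/(10q)$, and the theorem follows.

\end{document}
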